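# Exact Imitation of Deterministic Chaos by Stochastically Bursting Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The network equations used by Biswal and Dasgupta to model bursting hippocampal slices are studied analytically. We construct networks, random only in their order of updating, whose measured inter-burst intervals have exactly the same joint distribution as those of a deterministic chaotic map. The identity holds for records of any length and under every feedback protocol for timing the stimuli. Every smooth return map can be approximated, together with any finite set of its unstable periodic orbits, by a map that is imitated exactly. For an arbitrary piecewise expanding map, $O(n^2/\epsilon^2)$ neurons reproduce all experiments on $n$ bursts to accuracy $\epsilon$. No test based on burst times, with or without control, can therefore establish determinism against this class of networks.

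---

Unstable periodic orbits (UPOs), and control methods built on them, are widely used as evidence for deterministic chaos in biological data. Control experiments are especially persuasive, because they probe how a system responds when it is moved to a state chosen by the experimenter.

Schiff *et al.* [1] reported UPO-like sequences of inter-burst intervals (IBIs) and successful chaos control in rat hippocampal slices. Christini and Collins [2] obtained similar behavior from a noisy model neuron, after which surrogate tests were put forward in support of the original interpretation [3]. Biswal and Dasgupta [4,5] then reproduced most of these observations in simulations of a network whose bursts are caused by its random order of updating. A later experiment with adaptive control [6] was reproduced with the same network by Mishra *et al.* [7], who concluded that more stringent criteria for determinism are needed.

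These imitations are numerical, and they are partial. In Ref. [4], the surrogate test rejects the spurious UPOs in records longer than 1024 IBIs, anticontrol fails in long runs, and 70–90% of the well-controlled intervals are produced by the stimulus itself. It thus remained possible that longer records or better protocols would separate chaos from every network of this kind.

We prove here that they cannot. Keeping the field equation, the values of its parameters and the stimulus of Ref. [4], and choosing only the size and the connections of the network, we obtain an imitation of chaos that is exact for all protocols and all record lengths. We also solve the control problem for the Poisson-like bursting of Ref. [4], which shows why that imitation had to be partial.

Several ingredients are known. Chaotic and stochastic processes can be equivalent under *passive* observation at finite resolution [8,9], and piecewise linear Markov maps reduce to Markov chains [10]. Threshold networks can emulate automata [11], delayed synapses generate sequences [12], and noisy competition between cell assemblies can select random branches [13]. What is added here is the equivalence under arbitrary feedback, its exact realization in the hippocampal model without any noise term, and a size bound that is uniform over protocols.

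The network [4,14] has $N$ neurons $S_i\in\{0,1\}$ with local fields

$$
h_i=\sum_{j=1}^N\Big[(J_{ij}-w)S_j+\lambda(K_{ij}-w)S_j(t-\tau)\Big]. \tag{1}
$$

The matrices $J$ and $K$ have entries 0 or 1 and zero diagonals, and $J$ is symmetric. In the pass leading from time $t$ to $t+1$, each neuron is updated once, in a uniformly random order drawn afresh for that pass. It is set to 1 if $h_i\ge0$ and to 0 otherwise, with $S_j$ denoting the most recent value. As in Ref. [4], $w=0.6$, $\lambda=2$ and $\tau=2$, and a stimulus lowers $w$ to $0.24$ for five passes.

We group the passes into *ticks* of 15, and let stimuli begin at the start of a tick. Burst times are measured in ticks. For comparison, the smoothing window of Ref. [4] is 40 passes.

A *burst automaton* has finitely many states $x$ and receives an input $\sigma=1$ (stimulus) or $\sigma=0$ in each tick. Each pair $(x,\sigma)$ has a finite, nonempty list of equally probable branches. A branch specifies the next state and whether a burst is emitted. Arbitrary rational probabilities are obtained by repeating branches.

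*Result 1. For any burst automaton with $Q$ states and $E$ branches, and any integer $P>22$, there is a network (1) with $N\le31Q+(11+P)E$ that executes the automaton exactly. Its net activity at the end of a pass is $P$ during a burst and at most 22 otherwise.*

The network consists of the disjoint groups in Table I. To start it in state $x$, we let $A_x$ alone be active at the current and the two preceding times.

**Table I.** There are groups $A,Y,Z$ for each state $x$, a group $U$ for each pair $(x,\sigma)$, and groups $B,C$ for each branch $r$ of $(x,\sigma)$. We set $J_{ij}=1$ between distinct members of the same $U$, $B$ or $C$ group. All unlisted synapses are zero.

| Group | Size | Each member receives $K=1$ from |
|---|---|---|
| $A_x$ | 4 | all of every $C_r$ whose branch leads to $x$ |
| $Y_x$ | 1 | all of $A_x$ |
| $Z_x$ | 4 | two members of $A_x$ |
| $U_{x0}$ | 11 | $Y_x$ and the rest of $U_{x0}$ |
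| $U_{x1}$ | 11 | all of $Z_x$ and the rest of $U_{x1}$ |
| $B_r$ | 11 | ten members of $U_{x\sigma}$ |
| $C_r$ | $P$ if $r$ emits a burst, otherwise 11 | all of $B_r$ and nine members of $U_{x\sigma}$ |

To prove Result 1, divide the tick into five steps of three passes. If one set of $a'$ neurons has been active at three successive times, it is the delayed input throughout the next step. Equation (1) then reads

$$
h=u-wa+2(v-wa'), \tag{2}
$$

where $a$ is the current activity, and $u$ and $v$ count the active fast and delayed inputs of the neuron. We show that each step reaches a new active set in its first pass and keeps it for the other two, so that the argument can be iterated.

A neuron with $u=v=0$ has $h<0$. Hence silent groups without delayed input stay silent, and the groups $A,Y,Z$ switch off when they have no delayed input. The remaining cases are as follows, with $w=0.6$ unless stated otherwise.

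(i) The delayed set is $A_x$. Without a stimulus, $Z_x$ has $h\le-0.8$, while $Y_x$ has $h=3.2-0.6a\ge0.2$ because $a\le5$. With a stimulus, $a\le8$ whenever a member of $Y_x\cup Z_x$ is updated. Then $Z_x$ has $h=2.08-0.24a\ge0.16$, and $Y_x$ has a larger field. The new set is $Y_x$ if $\sigma=0$ and $Y_x\cup Z_x$ if $\sigma=1$.

(ii) If $\sigma=0$, the group $U_{x0}$ has $h=u-0.6a+0.8\ge0.2$, since $a\le u+1$. If $\sigma=1$, the three passes have $w=0.24,\,0.24,\,0.6$. Now $U_{x0}$ stays silent, since $2(1-5w)<0$. The group $U_{x1}$ has $h\ge u-0.24(u+5)+5.6>0$ in the first pass, and $h\ge10-6.6+2>0$ in the other two. The new set is $U=U_{x\sigma}$, and the stimulus has ended.

(iii) The delayed set is $U$. Its members have $h=16.8-0.6a$ and stay on as long as $a\le22$. Its $C$ groups have $h=4.8-0.6a<0$ and stay off. Its $B$ groups have

$$
h=u-0.6a+6.8. \tag{3}
$$

The first of these $B$ neurons to be updated sees $u=0$ and $a=11$, so it fires with $h=0.2$. Call its group $B_r$. From then on the rival groups have $h\le-0.4$. The other members of $B_r$ have $h=0.2+0.4u$, and all of them fire later in the same pass. In the next two passes they have $h=3.6$. The new set is $U\cup B_r$. Since the $B$ groups have equal sizes, $r$ is uniform on the list of branches, independently of the past.

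(iv) Now $a'=22$. The group $U$ and all its $B$ groups have $h=u-0.6a-6.4\le-2.4$, since $u\le\min(a,10)$. The group $C_r$ has $h=u-0.6a+13.6\ge0.4$, since $a\le u+22$. Its rivals have $h\le-8.4$. The new set is $C_r$, which is a burst exactly when branch $r$ calls for one.

(v) With $c=|C_r|\ge11$, members of $C_r$ have $h\le0.4c-1.2c<0$. If $r$ leads to the state $y$, members of $A_y$ see $a\le c+3$ and have $h=0.8c-0.6a\ge0.4$. The tick ends with $A_y$ alone active at three successive times, which completes the proof.

All these inequalities are strict, so the construction tolerates small changes of $w$ and $\lambda$. The only source of variability is the update order in step (iii). If the order is held fixed, each competition always has the same winner, and the unstimulated network ends up bursting periodically or not at all. This is the property by which Ref. [4] traced its own irregular bursting to stochastic updating.

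We compare these networks with a deterministic system whose IBIs are real numbers in $I=[1,M]$, with $M$ an integer number of ticks. After burst $n$, the experimenter chooses a stimulation time $D_n\in\{1,\dots,M-1,\infty\}$, and

$$
X_{n+1}=g(T_n,\dots,T_{n-d+1}),\qquad
T_{n+1}=\begin{cases}X_{n+1},&X_{n+1}<D_n,\\ D_n+\theta_n,&X_{n+1}\ge D_n.\end{cases} \tag{4}
$$

The two lines describe spontaneous and evoked bursts. The latencies $\theta_n$ are either all zero, or independent and uniform on $(0,1)$ to represent the timing error of the apparatus. The $d$ initial IBIs are independent and uniform on $I$.

The *record* consists of the measured IBIs $\lfloor T_n\rfloor$ and the times $D_n$. For a network, the measured IBI is the number of ticks from one burst to the next, and the stimulus is given in tick $D_n$ after a burst unless another burst has occurred earlier. A *protocol* is any rule, possibly randomized, for choosing $D_n$ from the record so far. This includes chaos control, demand pacing, anticontrol and adaptive UPO tracking, whenever they are computed from the measured IBIs.

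Choose a finite set of rational *nodes* in $I$ that includes all its integers. The nodes and the open intervals between neighboring nodes are called *cells*. We call $g$ a *Markov map* if, on each product of $d$ cells, it is an affine function of $T_n$ alone that sends the ends of the cell of $T_n$ to nodes. For $d=1$ these are the usual piecewise linear Markov maps [10].

*Result 2. For every Markov map $g$ and either choice of latency, there is a single finite network whose entire infinite record has the same distribution as that of Eq. (4) under every protocol.*

We claim that, given the cells of all the $T$'s and $X$'s so far and all the stimulation times, $T_n$ is uniformly distributed on its cell. This holds initially. If it holds at step $n$, then $X_{n+1}$ is either a node or uniform between two nodes. Its cell is therefore selected with rational probabilities that depend only on the cells of the last $d$ IBIs, and given that cell, $X_{n+1}$ is uniform on it.

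The protocol cannot spoil this property. Its choice of $D_n$ uses only the cells, and a finite $D_n$ is itself a node, so the cell of $X_{n+1}$ decides which line of Eq. (4) applies. An evoked IBI is a node or is uniform between two integers, and is again uniform on whichever cell contains it. This proves the claim.

The cells can thus be generated by a burst automaton. After a burst it stores the cells of the last $d$ IBIs, except that for a just-evoked IBI it stores only the stimulation time. In the next tick it draws any missing cells, and then the cell of $X_{n+1}$. It counts the ticks, beginning with this one, and emits a burst when stimulated or, failing that, in tick $\lfloor X_{n+1}\rfloor$. In its initial state all the cells are missing. This automaton is finite, has rational probabilities and does not depend on the protocol. Result 1 now gives Result 2.

A simple example is the tent map

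$$
g(T)=1+L-|2(T-1)-L|,\qquad M=L+1, \tag{5}
$$

with $L$ a multiple of 6 and the integers as nodes. It has Lyapunov exponent $\ln2$, UPOs of every period, and a fixed point of slope $-2$ at $T^*=1+2L/3$. For fixed $P$, its network has $O(L^2)$ neurons.

This network has no sensitive dependence on its starting state. Without stimulation, the states reached after the first tick form an irreducible chain, because the iterates of every unit interval eventually cover $I$. The chain is aperiodic, because a measured IBI of one tick can follow itself. Now run two copies from different states, with the *same* update orders. While their states differ, their competitions involve disjoint sets of neurons, whose relative orders are independent. Independent copies of a finite, irreducible, aperiodic chain meet after a time with an exponential tail, and from then on the two networks agree neuron by neuron. Thus perturbations grow in the map and disappear in the network, although the two records have the same distribution.

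Exact imitation is not confined to a few special shapes of return map.

*Result 3. Let $f:I\to I$ be continuously differentiable, and select finitely many of its UPOs in the interior of $I$. For every $\epsilon>0$ there is a continuous Markov map $g$ with*

$$
\max|g-f|<\epsilon,\qquad \int_I|g'-f'|\,dT<\epsilon. \tag{6}
$$

*Each selected UPO persists in $g$ with the same period, and its points and the one-sided slopes there change by less than $\epsilon$.*

Start with a finite set $\Gamma$ of provisional nodes containing the integers and the selected orbits. Take it so fine that linear interpolation of $f$ on any finite set containing $\Gamma$ has errors below $\epsilon/(3M)$ in both value and slope. Follow the orbit of each point of $\Gamma$, adding its iterates as nodes, until the next iterate would fall within $\eta$ of an existing node. This must happen because $I$ is bounded. At most $|\Gamma|$ nodes are now mapped to non-nodes, and each of these misses a node by at most $\eta$.

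Next take a node on each side of a point of each selected orbit. For fine enough $\Gamma$, their successive preimages along the orbit converge to it, since it is unstable. Add these preimages until they are the nearest nodes on both sides of every point of the orbit. Each added node is mapped exactly to a node.

At each node, define $g$ as the node nearest to the value of $f$, and interpolate linearly. This differs from the interpolant of $f$ by at most $\eta$ in value and by at most $2\eta|\Gamma|$ in integrated slope. It does not differ at all on the intervals adjoining the selected orbits. For small $\eta$, all the required inequalities hold strictly. Finally, move the irrational nodes to nearby rationals, keeping their order and the assignment of nodes to nodes. The values and the finitely many slopes change arbitrarily little, which proves Result 3.

If a selected orbit has a period that is not a power of two, then $g$ is itself chaotic, since a continuous interval map with such an orbit has positive topological entropy [15]. Note that the timing resolution stays fixed as $\epsilon\to0$.

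For $d>1$, which allows saddle orbits, Markov maps still approximate any continuous $f$ uniformly. On a fine regular grid, send each product of cells onto two adjacent grid intervals near a value that $f$ takes there, or to a nearby node if the cell of $T_n$ is a node.

We next compare these networks with that of Ref. [4] under control. Its bursting was found to agree with a renewal model, in which the $X_n$ are independent and identically distributed and $T_{n+1}=\min(X_{n+1},D_n)$. Let $W=[T^*-\Delta,T^*+\Delta]$. Since $X_{n+1}$ is independent of the past and $T_{n+1}\le X_{n+1}$, every protocol satisfies

$$
\Pr(T_{n+1}\in W\text{ and spontaneous}\mid\text{past})\le\Pr(X\in W), \tag{7}
$$

$$
\Pr(T_{n+1}\in W\mid\text{past})\le\Pr(X\ge T^*-\Delta). \tag{8}
$$

Demand pacing, $D_n=T^*$, attains the bound (8). In a renewal model, therefore, no adaptive method can beat demand pacing, and none can increase the frequency of spontaneous IBIs near $T^*$.

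Chaos control, $D_n=T^*+s_1(T_n-T^*)$ with $-1<s_1<0$, can also be solved. Treat time as continuous and let $\Phi(t)=\Pr(X>t)=e^{-\beta(t-t_0)}$ above a dead time $t_0<T^*$. Start from a continuous distribution on the invariant range $[t_0,\,T^*+|s_1|(T^*-t_0)]$. The event $T_{n+1}>t$ occurs exactly when $X_{n+1}>t$ and $T_n<t'$, where $t'=T^*+(t-T^*)/s_1$. Hence $G_n(t)=\Pr(T_n>t)$ obeys

$$
G_{n+1}(t)=\Phi(t)\,[1-G_n(t')]. \tag{9}
$$

For $t\ne T^*$, the sequence $t,t',t'',\dots$ leaves the invariant range after finitely many steps, and there $G_n$ is 0 or 1. Equation (9) thus gives the stationary distribution as a finite alternating sum.

We use the values $t_0=80$ and $\Delta=40$ passes of Ref. [4], and fix $\beta$ by equating the bound (8) to the reported demand-pacing fraction. The other entries of Table II then follow with no free parameter.

**Table II.** Fraction of IBIs in $W$, from $\Phi$ and Eq. (9). The simulation results reported in Ref. [4] are in parentheses.

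| Network of Ref. [4] | $T^*$ | $s_1$ | Demand pacing (input) | No control | Chaos control |
|---|---|---|---|---|---|
| 1 | 225 | −0.162 | 0.69 | 0.17 (0.17) | 0.69 (0.68) |
| 6 | 937 | −0.476 | 0.40 | 0.034 (0.03) | 0.092 (0.09) |

The network for Eq. (5) violates the bound (7) by an arbitrarily large factor. Let $\nu$ be even, with $L\ge3\cdot2^\nu$. Once a burst has been evoked with $D=T^*$, use $D=T^*$ for every $\nu$th interval and leave the others alone. In the map, the successive deviations from $T^*$ are $(-2)^j\theta$ for $0\le j<\nu$, and they all stay on the decreasing branch. The next deviation would be $2^\nu\theta\ge0$, so the stimulus takes effect and the cycle restarts.

All measured IBIs then lie within $2^{\nu-1}$ of $T^*$, and a fraction $1-1/\nu$ of them are spontaneous. Without control, only a fraction $(2^\nu+1)/L$ lie in this window. By Result 2, the network behaves in the same way. Tight control by rare stimuli, which the network of Ref. [4] does not show, is thus evidence of memory between bursts, but it does not establish determinism.

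We turn finally to statistical tests. By Result 2, every statistic has the same distribution for a Markov map and for its network. This applies to the surrogate tests of Ref. [3] for orbits of any period, to topological recurrence [16], and to trained classifiers, at every record length. A given map that is not Markov can still be imitated by a network whose size grows only polynomially with the length of the experiment.

*Result 4. Let $f:I\to I$ have finitely many branches, each $C^2$ up to its ends, with $|f'|\ge\gamma>1$, and let the latency be uniform. For every $n$ and $0<\epsilon<1$ there is a network with $N=O(n^2/\epsilon^2)$ such that, under every protocol, every event determined by the first $n$ measured IBIs has probabilities differing by at most $\epsilon$ for the map and the network. The implied constant depends only on $f$ and $P$.*

We use Ulam's discretization and the variation estimate of Lasota and Yorke [17]. The point to be established is that feedback cannot make the relevant densities rough on average. Fix any random numbers used by the protocol. For each record $\omega$ of $j$ IBIs, let $\phi_\omega$ be the density of $T_j$ restricted to that record, so that $\sum_\omega\int\phi_\omega=1$. Put $V_j=\sum_\omega\mathrm{Var}\,\phi_\omega$, where Var denotes the total variation of a function on the real line.

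For a given $\ell$, cut $I$ into finitely many intervals $H$ on which $f^\ell$ is monotone and $C^2$, and on which $\lfloor f\rfloor,\dots,\lfloor f^\ell\rfloor$ are constant. Write $\psi=1/|(f^\ell)'|$. Restrict a density $\phi$ to $H$ and transport it by $f^\ell$. Including the jumps at its two ends, the result has variation at most

$$
2\,\mathrm{Var}_H(\phi\psi)+\frac{2}{|H|}\int_H\phi\psi\;\le\;2\gamma^{-\ell}\,\mathrm{Var}_H\phi+b_\ell\int_H\phi, \tag{10}
$$

where $b_\ell=2\max_H(\sup_H|\psi'|+1/|H|)$.

If the next $\ell$ bursts are all spontaneous, the pair $(\omega,H)$ determines the extended record. Such records therefore contribute at most $2\gamma^{-\ell}V_j+b_\ell$ to $V_{j+\ell}$. Records whose last evoked burst lies $i<\ell$ steps before the end descend from uniform densities on unit intervals, whose summed variation is at most 2. By Eq. (10) they contribute at most $4+b_i$. Thus

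$$
V_{j+\ell}\le2\gamma^{-\ell}V_j+b_\ell+\sum_{i=0}^{\ell-1}(4+b_i). \tag{11}
$$

Since $V_0\le2$, choosing $\ell$ with $\gamma^\ell>2$ gives $V_j\le V$ for all $j$, with $V$ independent of the protocol.

Now modify the dynamics by redrawing each IBI uniformly within its interval of a grid of spacing $\delta$, where $1/\delta$ is an integer. This leaves the measured value unchanged, and changes a density $\phi$ by at most $\delta\,\mathrm{Var}\,\phi$ in $L^1$ norm. Insert the redrawings one at a time, from the last to the first. Each insertion acts on the unmodified densities $\phi_\omega$, and the common subsequent evolution cannot increase an $L^1$ distance. The distribution of the record therefore changes by at most $nV\delta$.

The modified process is generated by an automaton of the form used for Result 2, but with real probabilities. It has $O(1/\delta)$ states. The initial state and the $O(1)$ states following evoked bursts have $O(1/\delta)$ possible outcomes, whose probabilities we round to multiples of $\delta^2$. Every other state has $O(1)$ outcomes, since $f'$ is bounded, and we round these probabilities to multiples of $\delta$. The added error is $O(\delta)$ per IBI, and there are $O(\delta^{-2})$ branches in all. Taking $\delta$ proportional to $\epsilon/n$ and applying Result 1 proves Result 4.

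If no bound on the size is required, no assumption about the imitated system is needed. For any system that responds causally to stimuli, take as states its stimulus and burst histories of up to $n$ ticks, and approximate each conditional burst probability to within $\epsilon/n$ by a rational. The resulting network reproduces every experiment of that duration to within $\epsilon$.

Consider, then, any test that chooses its stimuli adaptively and may declare "deterministic" at a finite time of its own choosing. Suppose that it does so with probability at most $\alpha$ for each network of Result 1. For any other system, the probability of this verdict by tick $n$ is at most $\alpha+\epsilon$. Letting $\epsilon\to0$ and then $n\to\infty$ gives

$$
\Pr(\text{verdict ``deterministic''})\le\alpha \tag{12}
$$

for *every* system, including the chaotic ones. Against this class of networks, the more stringent criteria sought in Ref. [7] cannot be found in burst timing.

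In conclusion, the stochastic network equations of Ref. [4] can imitate deterministic chaos exactly, for unlimited records and under arbitrary feedback. Our networks are designed rather than produced by kindling of random memories, and they are in general much larger than the 200-neuron network of Ref. [4]. We do not claim that a slice is wired in this way. Their synapses carry a memory of earlier intervals, and Eq. (7) shows that some such memory is necessary for a complete imitation. Timing experiments can detect this memory and exploit it for control. Attributing it to deterministic chaos requires further assumptions about the network, such as a bound on its size, or measurements of its internal state.
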